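\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\renewcommand{\phi}{\varphi}
\newcommand{\gal}{\textnormal{Gal}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\bfrho}{{\boldsymbol\rho}}
\newcommand{\bftau}{{\boldsymbol\tau}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}

\begin{document}

\title{Free factors in absolute Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12E30, 12E25, 20E18; Secondary 20D06}

\begin{abstract}
Geyer proved that random conjugates of decomposition groups in the absolute Galois group of a countable Hilbertian field generate their free product. We show that this fails for general finitely generated subgroups: there is a copy of $\Zhat$ that is a proper free factor of no closed subgroup. We also show that the theorem does hold for all finitely generated subgroups up to a perfect kernel.
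\end{abstract}
\maketitle

\section{Introduction and results}
Closed subgroups $H_1,\ldots,H_n$ of a profinite group \textbf{generate their free product} if the natural map
\[
H_1*\cdots*H_n\to\langle H_1,\ldots,H_n\rangle
\]
from the free profinite product is an isomorphism. In other words, any homomorphisms of the $H_i$ into a finite group have a common extension to $\langle H_1,\ldots,H_n\rangle$. Here and below subgroups are closed, homomorphisms are continuous, and generation is topological, unless we say otherwise.

Let $K$ be a field, $K_s$ a separable closure, and $\gal(K)=\gal(K_s/K)$. We write $K_s(\sigma)$ for the fixed field of $\sigma\in\gal(K)$, and `almost all' refers to the Haar measure. If $K$ is Hilbertian, then $\gal(K)$ contains many free products. The free generators theorem of Jarden \cite{Jarden1974}, cf.\ \cite[Theorem~18.5.6]{FriedJarden2008}, says that almost all $\bftau\in\gal(K)^e$ generate a free profinite group $\widehat F_e$ of rank $e$. Geyer \cite[Theorem~4.1]{Geyer1978} proves a version in which the factors are given in advance.

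\begin{theorem}[Geyer]\label{thm:Geyer}
Let $K$ be a countable Hilbertian field and let $H_1,\ldots,H_n\leq\gal(K)$ be the decomposition groups of absolute values of $K_s$. Then for almost all $\bfrho\in\gal(K)^n$ the conjugates $H_1^{\rho_1},\ldots,H_n^{\rho_n}$ generate their free product.
\end{theorem}

Jarden \cite{Jarden1991} extends this to valuations of higher rank, and Haran, Jarden, and Pop \cite{HaranJardenPop2009} obtain free products of infinitely many local factors and a free factor. Mel'nikov \cite{Melnikov1999} uses Theorem~\ref{thm:Geyer} to show that a free product of finitely many countably based absolute Galois groups is an absolute Galois group; for the general case see \cite{Ershov1997,Koenigsmann2002}. To do so he first realizes the given groups as decomposition groups over another field.

Thus in these results a factor is either a decomposition group or is itself random. They leave open whether anything is needed of the factors beyond their being small.

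\begin{problem}\label{prob}
Does Theorem~\ref{thm:Geyer} hold for arbitrary finitely generated subgroups $H_1,\ldots,H_n$? Does the free generators theorem hold when one generator $\sigma$, with $\langle\sigma\rangle\cong\Zhat$, is prescribed?
\end{problem}

We know of no treatment of this problem in the literature, even for $K=\mathbb Q$ and two procyclic groups. In this work we solve it. Both answers are negative, and they remain so if `almost all' is weakened to `some'.

\begin{theorem}\label{thm:counter}
Let $K$ be a Hilbertian field. There is a dense set of $\sigma\in\gal(K)$ such that $\langle\sigma\rangle\cong\Zhat$ and such that there is no subgroup $1\neq H\leq\gal(K)$ for which $\langle\sigma\rangle$ and $H$ generate their free product. In particular,
\[
\langle\sigma,\tau\rangle\not\cong\widehat F_2\qquad\mbox{for every }\tau\in\gal(K).
\]
If $K$ is countable and of characteristic $0$, we may require in addition that $K_s(\sigma)$ be pseudo finite.
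\end{theorem}

Recall that a field is pseudo algebraically closed (PAC) if every absolutely irreducible variety over it has a rational point. It is pseudo finite if it is also perfect and has absolute Galois group $\Zhat$. For $K$ as in the last assertion $K_s(\sigma)$ is pseudo finite for almost all $\sigma$ \cite[Theorems~18.5.6 and 18.6.1]{FriedJarden2008}. What distinguishes our elements from the random ones is the structure of the subfields of $K_s(\sigma)$. We control it with the following theorem, which applies to all profinite groups, finite groups included.

\begin{theorem}\label{thm:group}
There is an integer $m\geq5$ such that every profinite group $G$ has the following properties.
\begin{enumerate}
\item[(a)] There exists $g\in G$ such that $U/N\not\cong A_m$ whenever $g\in N\lhd U\leq G$.
\item[(b)] There exist $g_1,g_2\in G$ such that $U/N$ is prosolvable whenever $g_1,g_2\in N\lhd U\leq G$.
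\end{enumerate}
\end{theorem}

\begin{remark}
For $G=\gal(\mathbb Q)$, part (a) gives $\sigma$ such that no Galois extension $F/E$ with $F\subseteq\mathbb Q_s(\sigma)$ has group $A_m$. By contrast, the real algebraic numbers and the $p$-adic algebraic numbers contain $S_n$-extensions of $\mathbb Q$ for all $n$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:group} depends on the classification of the finite simple groups, and hence so does Theorem~\ref{thm:counter}. We make no attempt to find the least $m$, and we do not know whether one element suffices in (b).
\end{remark}

The main work is in part (a). A chief series reduces it to finding a suitable element in each coset of a simple group in its automorphism group. For the classical groups we choose the element so that one of its powers is unipotent with at most five Jordan blocks, and then we apply the Frattini argument. Part (b) follows from a theorem of Lucchini and Menegazzo \cite{LucchiniMenegazzo1997}.

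The relations that occur in Theorem~\ref{thm:counter} are detected by nonabelian simple groups. Our second main result says that, for random conjugates, there are no relations of any other kind. A profinite group is \textbf{small} if it has finitely many open subgroups of each index; finitely generated groups are small \cite[Lemma~16.10.2]{FriedJarden2008}. It is \textbf{perfect} if it has no nontrivial abelian quotient.

\begin{theorem}\label{thm:perfect}
Let $K$ be a countable Hilbertian field, let $H_1,\ldots,H_n$ be small subgroups of $\gal(K)$, and let $x_1,\ldots,x_e$ be a basis of $\widehat F_e$, $e\geq0$. Then for almost all $(\bfrho,\bftau)\in\gal(K)^{n+e}$ the homomorphism
\[
\pi\colon H_1*\cdots*H_n*\widehat F_e\to\gal(K),\qquad
\pi(h)=\rho_i^{-1}h\rho_i\ \ (h\in H_i),\qquad\pi(x_l)=\tau_l,
\]
has a perfect kernel.
\end{theorem}

The proof follows the Borel--Cantelli scheme of \cite{Jarden1974,Geyer1978}. A pigeonhole argument on cocycles takes the place of approximation at the given absolute values. The classification is not used.

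Theorem~\ref{thm:perfect} suffices for several of the usual consequences of a free product decomposition.

\begin{corollary}\label{cor:perfect}
Let $K$ and $H_1,\ldots,H_n$ be as in Theorem~\ref{thm:perfect}. For almost all $\bfrho\in\gal(K)^n$ the group $U=\langle H_1^{\rho_1},\ldots,H_n^{\rho_n}\rangle$ has the following properties.
\begin{enumerate}
\item[(a)] Let $\alpha\colon\Gamma\to Q$ be an epimorphism of finite groups with solvable kernel and let $\mu\colon U\to Q$ be a homomorphism. Then any homomorphisms $\eta_i\colon H_i^{\rho_i}\to\Gamma$ with $\alpha\eta_i=\mu|_{H_i^{\rho_i}}$ have a common extension to $U$.
\item[(b)] Restriction gives $H^q(U,M)\cong\bigoplus_iH^q(H_i^{\rho_i},M)$ for every finite $U$-module $M$ and every $q\geq2$.
\item[(c)] The abstract group generated by the $H_i^{\rho_i}$ is their abstract free product.
\end{enumerate}
\end{corollary}

The last result shows that solvability is the exact limit of what holds in general. If $\langle H,\bftau\rangle=H*\widehat F_e$, then the quotient by the normal closure of $H$ is $\widehat F_e$. Theorem~\ref{thm:perfect} guarantees only the prosolvable part of this quotient, and it can happen that nothing else survives.

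\begin{theorem}\label{thm:sharp}
Let $K$ be a countable Hilbertian field. There is a subgroup $H\leq\gal(K)$, generated by two elements, such that for every $e\geq1$ and almost all $\bftau\in\gal(K)^e$ the quotient of $\langle H,\bftau\rangle$ by the normal closure of $H$ in it is the free prosolvable group of rank $e$.
\end{theorem}

\section{Background}
We introduce the notion in terms of which Theorem~\ref{thm:group} is proved. Then we collect the facts on classical groups and on Hilbertian fields that we need.

\subsection{Centralized sections}
Throughout, $B$ denotes a nonabelian finite simple group. A section of a group is a quotient of a subgroup.

Let $X$ be a set of automorphisms of a profinite group $N$. We say that $X$ \textbf{avoids $B$ on $N$} if there is no subgroup $Y\leq N$ with an epimorphism $\phi\colon Y\to B$ such that
\begin{equation}\label{eq:section}
x(Y)=Y\quad\mbox{and}\quad\phi\circ x=\phi\qquad\mbox{for all }x\in X.
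\end{equation}
For example, the identity avoids $B$ on $N$ if and only if $B$ is not a section of $N$. Elements of an ambient group act by conjugation.

\begin{lemma}\label{lem:avoid}
Let $X$ and $N$ be as above.
\begin{enumerate}
\item[(a)] If $X$ avoids $B$ on $N$, then it does so on every invariant subgroup and on every quotient by an invariant normal subgroup. It also avoids every finite simple group that contains $B$.
\item[(b)] If some subset of the abstract group generated by $X$ avoids $B$ on $N$, then so does $X$.
\item[(c)] Let $N_1\lhd N$ be invariant. If $X$ avoids $B$ on $N_1$ and on $N/N_1$, then it avoids $B$ on $N$.
\item[(d)] Let $D$ range over a basis of neighborhoods of $1$ consisting of invariant open normal subgroups of $N$. If $X$ avoids $B$ on each $N/D$, then it avoids $B$ on $N$.
\item[(e)] If a subset $X$ of a profinite group $G$ avoids $B$ on $G$, then no subgroup $U$ with $X\subseteq U\leq G$ has an epimorphism onto $B$ that is trivial on $X$. The converse holds if $G$ is finite and $X=\{g\}$.
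\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) and the claim on subgroups in (a) are clear, and the rest of (a) follows by taking preimages. For (c) and (d), let $\phi\colon Y\to B$ satisfy \eqref{eq:section}. In (c), the group $\phi(Y\cap N_1)$ is normal in $B$. So $\phi$ either maps $Y\cap N_1$ onto $B$ or factors through $YN_1/N_1$, and both are excluded. In (d), $\phi$ is trivial on $Y\cap D$ for some $D$, so it factors through $YD/D$, which is excluded.

In (e), an epimorphism $U\to B$ that is trivial on $X$ satisfies \eqref{eq:section}. Conversely, let $\phi\colon Y\to B$ satisfy \eqref{eq:section} for $X=\{g\}$. Then $\phi(Y\cap\langle g\rangle)$ is central in $B$, hence trivial. So $yg^j\mapsto\phi(y)$ is a well defined epimorphism $Y\langle g\rangle\to B$, and it is trivial on $g$.
\end{proof}

\subsection{Classical groups}\label{sec:classical}
Our reference is \cite[Chapter~2]{KleidmanLiebeck1990}. Let $V$ be a vector space of dimension $n\geq9$ over a finite field $\F$. A simple classical group on $V$ is $S=\Omega/Z(\Omega)$, where $\Omega$ is as follows. In the linear case $\Omega=\SL(V)$. Otherwise $V$ carries a nondegenerate symplectic, unitary, or quadratic form with isometry group $I(V)$, and $\Omega$ is $\textnormal{Sp}(V)$, $\textnormal{SU}(V)$, or $\Omega(V)$, respectively. For a quadratic form, nondegenerate means that the polar form is nondegenerate.

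By \cite[Theorem~2.1.4]{KleidmanLiebeck1990}, every automorphism of $S$ is induced by conjugation with a map $a$ of one of three kinds. In each case $a$ is bijective and $\psi$-semilinear for some $\psi\in\Aut(\F)$.
\begin{enumerate}
\item[(A1)] $V$ carries a form, and $a\colon V\to V$ preserves it up to $\psi$ and a scalar factor.
\item[(A2)] $\Omega=\SL(V)$, and $a\colon V\to V$.
\item[(A3)] $\Omega=\SL(V)$ acts naturally on $V\oplus V^*$, the map $a\colon V\oplus V^*\to V\oplus V^*$ interchanges $V$ and $V^*$, and $\langle af,av\rangle=\psi(\langle v,f\rangle)$ for all $v\in V$, $f\in V^*$.
\end{enumerate}
The third kind accounts for the automorphisms that involve the inverse transpose.

We define a \textbf{frame} in each case. In (A1) let $k=\lfloor n/2\rfloor-1$; a frame is a basis $e_1,\ldots,e_k$ of a totally singular subspace. In (A2) let $k=n-1$; a frame is a sequence of $k$ linearly independent vectors $e_1,\ldots,e_k$. In (A3) let $k=\lfloor(n-1)/2\rfloor$; a frame consists of linearly independent $e_1,\ldots,e_k\in V$ and linearly independent $f_1,\ldots,f_k\in V^*$ with $\langle e_i,f_j\rangle=0$ for all $i,j$. Frames exist (in (A1) the Witt index is at least $k$), and $a$ takes frames to frames.

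\begin{lemma}\label{lem:frames}
In each case $\Omega$ is transitive on frames.
\end{lemma}

\begin{proof}
In case (A1), Witt's theorem shows that $I(V)$ is transitive. A given frame lies in a hyperbolic subspace of dimension $2k$, whose orthogonal complement $V_0$ is nondegenerate of dimension $2$ or $3$. The group $I(V_0)$ fixes the frame, so it suffices to check that $I(V)=\Omega\cdot I(V_0)$. For a symplectic form $I(V)=\Omega$. For a unitary form the determinant takes the same values on $I(V_0)$ as on $I(V)$. For a quadratic form in characteristic $2$, the group $I(V)/\Omega$ is generated by any reflection. In odd characteristic it is generated by two reflections, in vectors at which the form takes a square and a non-square value. Such vectors exist in $V_0$ because $\dim V_0\geq2$.

Case (A2) is clear. In case (A3), extend $e_1,\ldots,e_k$ to a basis $e_1,\ldots,e_{n-k}$ of $\bigcap_j\ker f_j$. Extend this to a basis of $V$ whose dual basis ends with $f_1,\ldots,f_k$. It follows that $\GL(V)$ is transitive. Since $k+1\leq n-k$, rescaling $e_{k+1}$ does not change the frame, so $\SL(V)$ is transitive too.
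\end{proof}

\subsection{Hilbertian fields}\label{sec:hilbertian}
Let $K$ be Hilbertian and let $L/K$ be finite and separable. Then every separable Hilbert subset of $L$ contains a separable Hilbert subset of $K$, and in particular $L$ is Hilbertian \cite[Corollary~12.2.3]{FriedJarden2008}. We use three more results.

\begin{enumerate}
\item[(H1)] Let $K$ be Hilbertian, let $\nu\colon\gal(K)\to Q$ be an epimorphism onto a finite group, and let $M$ be a finite $Q$-module. Then $\nu$ lifts to an epimorphism $\gal(K)\to M\rtimes Q$. This is Ikeda's theorem \cite[Proposition~16.4.5]{FriedJarden2008}.

\item[(H2)] Let $K$ be Hilbertian of characteristic $0$, let $C$ be an absolutely irreducible affine plane curve over $K$, and let $L/K$ be finite. Then there is a separable $f\in K[X]$, of some degree $n\geq1$, such that $\gal(f,L)=S_n$ and $C(K(\xi))\neq\emptyset$ for every root $\xi$ of $f$.

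Indeed, by the stability theorem of Fried and Jarden \cite{FriedJarden1978}, cf.\ \cite[Section~18.9]{FriedJarden2008}, there is $t\in K(C)$ such that the Galois closure of $K(C)/K(t)$ is regular over $K$ and has group $S_n$, where $n=[K(C):K(t)]$. Specialize $t$ to an element of $K$ that preserves this group over $L$, outside a suitable finite set.

\item[(H3)] An algebraic extension $E$ of an infinite field $K$ is PAC if every absolutely irreducible affine plane curve over $K$ has an $E$-rational point \cite[Theorem~11.2.3]{FriedJarden2008}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:group}}
We first fix $m$. Consider the nonabelian finite simple groups that are neither alternating of degree at least $7$ nor classical of dimension at least $9$. By the classification, all but finitely many of them are of Lie type and of bounded rank. So there is $c\geq5$ such that each of them is a section of $\GL_c(\F)$ for some finite field $\F$.

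By a theorem of Zassenhaus \cite[Chapter~3]{Wehrfritz1973}, the derived length of a solvable subgroup of $\GL_c(\F)$ is bounded in terms of $c$ alone. A $2$-subgroup of a section of a finite group is a quotient of a $2$-subgroup, so the same bound holds for the $2$-subgroups of the sections of $\GL_c(\F)$. But finite $2$-groups have unbounded derived length, and each embeds in an alternating group. So we may fix $m\geq8$ such that
\begin{equation}\label{eq:m}
A_m\mbox{ is not a section of }\GL_c(\F)\mbox{ for any finite field }\F.
\end{equation}

\subsection{The Frattini argument}
Let $\phi\colon U\to B$ be an epimorphism of finite groups and let $P$ be a Sylow subgroup of $\ker\phi$. The Frattini argument gives $U=(\ker\phi)N_U(P)$, so
\begin{equation}\label{eq:Frattini}
\phi(N_U(P))=B.
\end{equation}
We apply this once to permutations and once to matrices.

\begin{lemma}\label{lem:Sn}
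Let $n\geq3$. Each coset of $A_n$ in $S_n$ contains a permutation that has a fixed point and avoids $A_m$ on $S_n$.
\end{lemma}

\begin{proof}
If $n\leq7$, then $A_m$ is not a section of $S_n$, and we take the identity or a transposition. Let $n\geq8$. Bertrand's postulate, in its original form, gives a prime $r$ with $\lfloor n/2\rfloor<r<2\lfloor n/2\rfloor-2$. So $r$ is odd and $3\leq n-r<r$. Let $y$ be an $r$-cycle. By induction there is a permutation $z$ of the other $n-r$ points that has the required sign, has a fixed point, and avoids $A_m$ on $S_{n-r}$. Put $x=yz$. The order of $z$ is prime to $r$, so $y$ is a power of $x$.

Suppose that $x$ does not avoid $A_m$. By Lemma~\ref{lem:avoid}(e) there are $U\leq S_n$ and an epimorphism $\phi\colon U\to A_m$ with $x\in\ker\phi$. Since $2r>n$, the group $\langle y\rangle$ is a Sylow $r$-subgroup of $\ker\phi$. Let $T=N_U(\langle y\rangle)$. Then $x\in T$, and $\phi(T)=A_m$ by \eqref{eq:Frattini}. Now
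\[
T\leq\textnormal{AGL}_1(\F_r)\times S_{n-r},
\]
so the projection $T\to S_{n-r}$ has a solvable kernel. Hence $\phi|_T$ factors through the image of $T$ in $S_{n-r}$. This image contains $z$, and the induced epimorphism is trivial on $z$. This contradicts the choice of $z$.
\end{proof}

The number of Jordan blocks of a unipotent map $u$ equals $\dim\ker(u-1)$ and also $\dim\textnormal{coker}(u-1)$. So it does not increase when we pass to an invariant subspace or to a quotient. It is at most the sum of the numbers of blocks on the factors of an invariant filtration.

\begin{lemma}\label{lem:unipotent}
Let $V$ be a finite dimensional vector space over a finite field $\F$ and let $u\in\GL(V)$ be unipotent with at most $5$ Jordan blocks. Then $u$ avoids $A_m$ on $\GL(V)$.
\end{lemma}

\begin{proof}
Otherwise there are $U\leq\GL(V)$ and an epimorphism $\phi\colon U\to A_m$ with $u\in\ker\phi$. Let $p$ be the characteristic, let $P$ be a Sylow $p$-subgroup of $\ker\phi$ that contains $u$, and let $T=N_U(P)$. Define $V_0=0$ and $V_{j+1}/V_j=(V/V_j)^P$. The $V_j$ are $T$-invariant, and they exhaust $V$ because $P$ is a $p$-group. Since $u$ acts trivially on $V_{j+1}/V_j$, this space has dimension at most $5$. The kernel of
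\[
T\to\prod_j\GL(V_{j+1}/V_j)
\]
is a $p$-group. By \eqref{eq:m} and Lemma~\ref{lem:avoid}(c), applied to the identity automorphism, $A_m$ is not a section of $T$. This contradicts \eqref{eq:Frattini}.
\end{proof}

\subsection{Simple groups}
The norm computation in the next proof is an explicit case of Shintani descent.

\begin{proposition}\label{prop:simple}
Let $S$ be a nonabelian finite simple group. Every coset of $S$ in $\Aut(S)$ contains an automorphism that avoids $A_m$ on $S$.
\end{proposition}

\begin{proof}
If $S$ is a section of some $\GL_c(\F)$, then by \eqref{eq:m} any automorphism will do. If $S=A_n$ with $n\geq7$, then $\Aut(S)=S_n$, and Lemma~\ref{lem:Sn} applies. So let $S=\Omega/Z(\Omega)$ be as in Section~\ref{sec:classical}, let $p$ be the characteristic, and let the coset be represented by a $\psi$-semilinear map $a$.

It suffices to find $x\in\Omega a$ some power $u$ of which is a unipotent element of $\GL(V)$ with at most $5$ Jordan blocks. Indeed, $u$ then avoids $A_m$ on $\GL(V)$ by Lemma~\ref{lem:unipotent}. By Lemma~\ref{lem:avoid}(a) it does so on $\Omega$ and on $S$, and by Lemma~\ref{lem:avoid}(b) so does $x$.

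Fix a frame and let $W$ be the span of $e_1,\ldots,e_k$. Put $e_0=0$ and let $J$ be the linear map of $W$ with $Je_i=e_{i-1}$.

\emph{Cases} (A1) \emph{and} (A2). Let $d$ be the order of $\psi$. The trace map of a finite field extension is surjective, so there is $\lambda\in\F$ with $\sum_{j=0}^{d-1}\psi^j(\lambda)=1$. By Lemma~\ref{lem:frames} there is $x\in\Omega a$ with $xe_i=e_i+\lambda e_{i-1}$ for $i=1,\ldots,k$. Then $x^d$ is linear, and
\begin{equation}\label{eq:norm}
x^d|_W=\prod_{j=0}^{d-1}\big(1+\psi^j(\lambda)J\big)\equiv1+J\pmod{J^2}.
\end{equation}
So $x^d|_W$ is unipotent with one Jordan block. Let $u$ be the $p$-part of $x^d$. It is a unipotent power of $x$, and $u|_W=x^d|_W$.

In case (A2) we have $\dim V/W=1$, so $u$ has at most $2$ blocks. In case (A1), $u$ multiplies the form by an element of $\F^\times$ of $p$-power order, so $u$ is an isometry. The form pairs $V/W^\perp$ perfectly with $W$, hence $u$ has one block on $V/W^\perp$. Since $\dim W^\perp/W=n-2k\leq3$, the total number of blocks is at most $5$.

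\emph{Case} (A3). Let $d$ be the order of $\psi^2$, and choose $\lambda$ with $\sum_{j=0}^{d-1}\psi^{2j}(\lambda)=1$. By Lemma~\ref{lem:frames} there is $x\in\Omega a$ with
\[
xe_i=f_i,\qquad xf_i=e_i+\lambda e_{i-1},\qquad i=1,\ldots,k.
\]
The map $x^{2d}$ is linear and preserves $V$, $V^*$, and the pairing, so it belongs to $\GL(V)$. Let $u$ be its $p$-part. The computation \eqref{eq:norm}, applied to $x^2$ and $\psi^2$, shows that $u$ has one block on $W$. Now $x$ commutes with $u$ and maps $W$ bijectively onto the span $W'$ of $f_1,\ldots,f_k$. So $u$ has one block on $W'$.

Let $W''=\bigcap_j\ker f_j$. Then $W\subseteq W''\subseteq V$ is a $u$-invariant filtration, $V/W''$ is dual to $W'$, and $\dim W''/W=n-2k\leq2$. Hence $u$ has at most $4$ blocks on $V$.
\end{proof}

\subsection{Profinite groups}
We prove a relative form of the theorem, which is needed later.

\begin{proposition}\label{prop:lift}
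Let $G$ be a profinite group and let $N\lhd G$.
\begin{enumerate}
\item[(a)] Every coset $Ng$ contains an element that avoids $A_m$ on $N$.
\item[(b)] Any two cosets $Ng_1,Ng_2$ contain elements $h_1,h_2$ such that $\{h_1,h_2\}$ avoids every nonabelian finite simple group on $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both parts together. Call an element (in (a)) or a pair (in (b)) \emph{good} on a group if it has the stated property on that group.

First let $G$ be finite. We use induction on $|N|$, and we may assume that $G$ is generated by $N$ and the given cosets. Suppose $G$ has a normal subgroup $N_1$ with $1<N_1<N$. By induction we may choose representatives that are good on $N/N_1$. Again by induction we may multiply them by elements of $N_1$ to make them good on $N_1$. This does not change their action on $N/N_1$, so they are good on $N$ by Lemma~\ref{lem:avoid}(c). If $N$ is abelian, there is nothing to prove. We are left with a minimal normal subgroup
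\[
N=S_1\times\cdots\times S_k,
\]
where the $S_i$ are nonabelian simple groups that $G$ permutes transitively.

In (a), $g$ permutes the $S_i$ cyclically. For $s\in S_1$ we have
\[
(sg)^k=s\,(gsg^{-1})\cdots(g^{k-1}sg^{1-k})\,g^k.
\]
The factors $g^jsg^{-j}$ with $0<j<k$ centralize $S_1$, so $(sg)^k$ acts on $S_1$ as $sg^k$ does. By Proposition~\ref{prop:simple} we can choose $h=sg$ so that $h^k$ avoids $A_m$ on $S_1$. Conjugating by powers of $h$, we see that $h^k$ avoids $A_m$ on every $S_i$. By Lemma~\ref{lem:avoid}(c) and (b), first $h^k$ and then $h$ avoid $A_m$ on $N$.

In (b), the image $\bar N$ of $N$ in $\bar G=G/C_G(N)$ has trivial centralizer, so it is the unique minimal normal subgroup of $\bar G$. Write $d(\cdot)$ for the least number of generators. The theorem of Lucchini and Menegazzo \cite{LucchiniMenegazzo1997} says that a noncyclic finite group $\bar G$ with a unique minimal normal subgroup $\bar N$ satisfies $d(\bar G)=\max\{2,d(\bar G/\bar N)\}$. So here $d(\bar G)=2$. By Gasch\"utz's lemma \cite[Lemma~17.7.2]{FriedJarden2008} there are $h_i\in Ng_i$ whose images generate $\bar G$. Thus $\langle h_1,h_2\rangle$ induces every inner automorphism of $N$. A homomorphism on a subgroup $Y\leq N$ that is invariant under conjugation by $Y$ has abelian image. So $\{h_1,h_2\}$ is good on $N$.

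Now let $G$ be profinite. For an open normal subgroup $D$ of $G$, let $Z_D$ be the set of representatives of the given cosets that are good on $ND/D$. It is closed, and it is nonempty by the finite case. If $D'\leq D$, then $Z_{D'}\subseteq Z_D$ by Lemma~\ref{lem:avoid}(a). So $\bigcap_DZ_D\neq\emptyset$ by compactness, and Lemma~\ref{lem:avoid}(d) finishes the proof.
\end{proof}

To deduce Theorem~\ref{thm:group}, apply Proposition~\ref{prop:lift} to the normal subgroup $G$ itself and use Lemma~\ref{lem:avoid}(e). Part (a) is immediate. In part (b), if $U/N$ were not prosolvable, then a subgroup of $U$ containing $N$ would have an epimorphism onto some $B$ that is trivial on $N$, which is impossible. \qed

\section{Proof of Theorem~\ref{thm:perfect}}
Let $K$ be a countable Hilbertian field, let $G=\gal(K)$, and let $H_1,\ldots,H_n\leq G$ be small. Put $\Pi=H_1*\cdots*H_n*\widehat F_e$, and write $\pi_{\bfrho,\bftau}\colon\Pi\to G$ for the homomorphism of the theorem.

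Fix a prime $p$ and an open normal subgroup $N$ of $G$, and let $\nu\colon G\to Q=G/N$ be the quotient map. Let $M$ be the module of functions $Q\to\F_p$, with $Q$ acting by right translation. We view $Q$ as a subgroup of $\Gamma=M\rtimes Q$.

\begin{lemma}\label{lem:split}
There are homomorphisms $\theta_1,\theta_2,\ldots\colon G\to\Gamma$ that lift $\nu$, that together define an epimorphism $G\to M^{\mathbb N}\rtimes Q$, and that satisfy $\theta_j(h)=\nu(h)$ for all $j$ and all $h\in H_1\cup\cdots\cup H_n$.
\end{lemma}

\begin{proof}
Apply (H1) successively to the split epimorphisms $M^{j+1}\rtimes Q\to M^j\rtimes Q$. In the limit we get an epimorphism $G\to M^{\mathbb N}\rtimes Q$ that lifts $\nu$. Its coordinates are cocycles $c_1,c_2,\ldots\colon G\to M$. A small group has only finitely many homomorphisms into $\Gamma$. So, after passing to a subsequence, we may assume that all the $c_j$ have the same restriction to $H_i$, for each $i$. The cocycles $c_{2j}-c_{2j-1}$ then vanish on every $H_i$. Define
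\[
\theta_j(g)=\big(c_{2j}(g)-c_{2j-1}(g),\,\nu(g)\big).
\]
The map $(b_j)_j\mapsto(b_{2j}-b_{2j-1})_j$ is a $Q$-equivariant epimorphism of $M^{\mathbb N}$ onto itself, so the $\theta_j$ define an epimorphism as required.
\end{proof}

Fix also a coset $\Sigma$ of $N^{n+e}$ in $G^{n+e}$. The elements $\bar\rho_i=\nu(\rho_i)$ and the homomorphism $\mu=\nu\pi_{\bfrho,\bftau}\colon\Pi\to Q$ do not depend on $(\bfrho,\bftau)\in\Sigma$. Call a homomorphism $\eta\colon\Pi\to\Gamma$ \textbf{admissible} if it lifts $\mu$ and is trivial on the subgroup $H_i\cap N$ of the factor $H_i$, for every $i$. There are finitely many admissible homomorphisms.

\begin{lemma}\label{lem:BC}
Let $\eta$ be admissible. Then $\ker\pi_{\bfrho,\bftau}\leq\ker\eta$ for almost all $(\bfrho,\bftau)\in\Sigma$.
\end{lemma}

\begin{proof}
The kernel of $\mu|_{H_i}$ is $H_i\cap N$. So $\eta|_{H_i}$ defines a splitting of $M\rtimes\mu(H_i)\to\mu(H_i)$. As $M$ is a free $\F_p[\mu(H_i)]$-module, we have $H^1(\mu(H_i),M)=0$, and this splitting is conjugate to the standard one by some $b_i\in M$. Putting $\gamma_i=\bar\rho_ib_i\in\Gamma$, we get
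\[
\eta(h)=b_i^{-1}\mu(h)b_i=\gamma_i^{-1}\nu(h)\gamma_i,\qquad h\in H_i.
\]
Let $\Sigma_j$ be the set of $(\bfrho,\bftau)\in\Sigma$ with $\theta_j(\rho_i)=\gamma_i$ and $\theta_j(\tau_l)=\eta(x_l)$ for all $i$ and $l$. On $\Sigma_j$ we have $\eta=\theta_j\pi_{\bfrho,\bftau}$, because $\theta_j$ agrees with $\nu$ on each $H_i$.

An epimorphism of profinite groups takes Haar measure to Haar measure. So, by Lemma~\ref{lem:split}, the $\Sigma_j$ are independent events in $\Sigma$, each of probability $|M|^{-n-e}$. Hence almost every point of $\Sigma$ lies in one of them.
\end{proof}

Since $K$ is countable, there are countably many choices of $(p,N,\Sigma,\eta)$. Let $(\bfrho,\bftau)$ lie outside all the corresponding null sets of Lemma~\ref{lem:BC}. Put $\pi=\pi_{\bfrho,\bftau}$ and $R=\ker\pi$. We have to show that every homomorphism $\chi\colon R\to\F_p$, for any prime $p$, is zero.

Choose an open normal subgroup $D$ of $\Pi$ with $\chi(R\cap D)=0$, and extend $\chi$ to $RD$ by $\chi(D)=0$. The group $\pi(RD)$ is open in $\pi(\Pi)$, and $H_i\cap D$ is open in $H_i$. So there is an open normal subgroup $N$ of $G$ such that
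\[
Y:=\pi^{-1}(N)\leq RD\qquad\mbox{and}\qquad H_i\cap N\leq H_i\cap D\quad\mbox{for all }i.
\]
We use the notation above for this $N$. Then $Y=\ker\mu$ contains $R$, and $Y\cap D$ contains every $H_i\cap N$.

The functions supported on $\mu(\Pi)$ form a $\Pi$-submodule $M_0$ of $M$, which is coinduced from the trivial $Y$-module $\F_p$. Apply Shapiro's lemma to the finite group $\Pi/(Y\cap D)$ and its subgroup $Y/(Y\cap D)$. We obtain a cocycle $z\colon\Pi\to M_0$ that vanishes on $Y\cap D$ and satisfies
\[
z(y)(1)=\chi(y),\qquad y\in Y.
\]
The homomorphism $\eta=(z,\mu)\colon\Pi\to\Gamma$ is admissible. By the choice of $(\bfrho,\bftau)$ it is trivial on $R$. Therefore $\chi(R)=0$. \qed

\section{Applications}
\subsection{Proof of Theorem~\ref{thm:counter}}
Let $K$ be Hilbertian, let $L_0/K$ be a finite Galois extension, and let $\sigma_0\in\gal(L_0/K)$. We have to extend $\sigma_0$ to an element $\sigma$ as in the theorem. We build $\sigma$ by repeating the following step.

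\begin{lemma}\label{lem:step}
Let $L/K$ be a finite Galois extension, let $\bar\sigma\in\gal(L/K)$, and let $E$ be its fixed field. Let $F/E$ be a finite Galois extension with $F\cap L=E$, and let $x\in\gal(F/E)$ avoid $A_m$ on $\gal(F/E)$. Let $L'$ be the Galois closure of $LF/K$. Then $\bar\sigma$ and $x$ have a common extension $\sigma'\in\gal(L'/K)$ that avoids $A_m$ on $\gal(L'/L)$.
\end{lemma}

\begin{proof}
We have $\gal(LF/E)=\langle\bar\sigma\rangle\times\gal(F/E)$. Apply Proposition~\ref{prop:lift}(a) to $\gal(L'/E)$ and its normal subgroup $\gal(L'/LF)$. It gives an extension $\sigma'$ of $(\bar\sigma,x)$ that avoids $A_m$ on $\gal(L'/LF)$. On $\gal(LF/L)\cong\gal(F/E)$ the element $\sigma'$ acts as $x$. Now use Lemma~\ref{lem:avoid}(c).
\end{proof}

Given $(L,\bar\sigma)$, we choose $F$ and $x$ in one of two ways.
\begin{enumerate}
\item[(i)] Let $r\geq1$. Applying (H1) over $E$ to the trivial $\gal(L/E)$-module $\mathbb Z/r\mathbb Z$, we get a cyclic extension $F/E$ of degree $r$ with $F\cap L=E$. Let $x$ generate its group. Then $r$ divides the order of $\sigma'$.
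\item[(ii)] Suppose $K$ has characteristic $0$, and let $C$ be an absolutely irreducible affine plane curve over $K$. Take $f$ as in (H2) and let $F$ be its splitting field over $E$. Then $\gal(F/E)=S_n$ and $F\cap L=E$. By Lemma~\ref{lem:Sn} we may choose $x$ so that it fixes a root of $f$ (if $n\leq2$, take $x=1$). Then $\sigma'$ fixes a point of $C$.
\end{enumerate}
Starting from $(L_0,\sigma_0)$, perform (i) once for every $r$. If $K$ is countable and of characteristic $0$, perform also (ii) once for every $C$. These countably many steps can be arranged in a sequence. They produce a tower $L_0\subseteq L_1\subseteq\cdots$ of finite Galois extensions of $K$, with union $L_\infty$, and an extension $\sigma_\infty\in\gal(L_\infty/K)$ of $\sigma_0$ that avoids $A_m$ on every $\gal(L_{j+1}/L_j)$. By Lemma~\ref{lem:avoid}(c) and (d), $\sigma_\infty$ avoids $A_m$ on $\gal(L_\infty/L_0)$.

By Proposition~\ref{prop:lift}(a), $\sigma_\infty$ has an extension $\sigma\in\gal(K)$ that avoids $A_m$ on $\gal(L_\infty)$, and hence on $\gal(L_0)$. Choose $k\geq m$ with $|A_k|>[L_0:K]$. Then Lemma~\ref{lem:avoid}(a) and (c) give
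\begin{equation}\label{eq:sigma}
\sigma\mbox{ avoids }A_k\mbox{ on }\gal(K).
\end{equation}
The steps (i) ensure that $\langle\sigma\rangle\cong\Zhat$. The steps (ii), when performed, ensure that $K_s(\sigma)$ is PAC, by (H3), and so pseudo finite.

Suppose that $\langle\sigma,H\rangle=\langle\sigma\rangle*H$ with $H\neq1$. Choose a finite quotient $\bar H$ of $H$ and an element $h\in H$ with nontrivial image in it. Let $s=(1\,2)$ and $t=(1\,2\,\cdots\,k{+}2)$; these generate $S_{k+2}$. Let $w\colon\bar H\to S_{k+2}$ be the function with value $s$ at $1$ and value $t$ elsewhere. Since $\langle\sigma\rangle\cong\Zhat$, there is a homomorphism
\[
\langle\sigma\rangle*H\to S_{k+2}^{\bar H}\rtimes\bar H
\]
into the regular wreath product that sends $\sigma$ to $w$ and restricts to the quotient map on $H$. It maps $\langle\sigma,\sigma^h\rangle$ into the base group. Evaluating at $1$, we get an epimorphism
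\[
\langle\sigma,\sigma^h\rangle\to S_{k+2},\qquad\sigma\mapsto s,\quad\sigma^h\mapsto t.
\]
Let $U$ be the preimage of $\langle s\rangle\times A_k$, where $A_k$ acts on $\{3,\ldots,k+2\}$. Then $\sigma\in U$, and the projection $U\to A_k$ is onto and trivial on $\sigma$. This contradicts \eqref{eq:sigma}, by Lemma~\ref{lem:avoid}(e).

Finally, every epimorphism $\widehat F_2\to\widehat F_2$ is an isomorphism \cite[Proposition~16.10.6]{FriedJarden2008}. So $\langle\sigma,\tau\rangle\cong\widehat F_2$ would imply $\langle\sigma,\tau\rangle=\langle\sigma\rangle*\langle\tau\rangle$ with $\tau\neq1$, which we have just excluded. \qed

\subsection{Proof of Corollary~\ref{cor:perfect}}
Take $e=0$ in Theorem~\ref{thm:perfect}. For almost all $\bfrho$ the epimorphism $\pi\colon\Pi=H_1*\cdots*H_n\to U$ has a perfect kernel $R$. Fix such a $\bfrho$.

For (a), the $\eta_i$ define a homomorphism $\eta\colon\Pi\to\Gamma$ with $\alpha\eta=\mu\pi$. Then $\eta(R)$ is a perfect subgroup of the solvable group $\ker\alpha$. So $\eta(R)=1$, and $\eta$ factors through $U$.

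For (b), recall that $H^q(\Pi,C)\cong\bigoplus_iH^q(H_i,C)$ for $q\geq2$ and every discrete torsion $\Pi$-module $C$ \cite[Section~4.1]{NSW2008}. Apply this to the module $C$ of continuous functions $U\to\F_p$. It is cohomologically trivial for $U$, and $\pi$ is injective on each $H_i$. So Shapiro's lemma gives
\[
H^q(R,\F_p)\cong H^q(\Pi,C)\cong\bigoplus_iH^q(H_i,C)=0,\qquad q\geq2.
\]
Also $H^1(R,\F_p)=0$, since $R$ is perfect. As $R$ acts trivially on $M$, it follows that $H^q(R,M)=0$ for all $q\geq1$. The Hochschild--Serre spectral sequence now shows that inflation $H^q(U,M)\to H^q(\Pi,M)$ is an isomorphism, and (b) follows.

For (c), suppose that a nonempty reduced word $w$ in the groups $H_i^{\rho_i}$ has value $1$ in $U$. Choose an epimorphism $\mu\colon U\to Q$ onto a finite group that kills no letter of $w$. Let $\Delta$ be the abstract free product of the finite groups $\mu(H_i^{\rho_i})$, and let $\Lambda$ be the kernel of $\Delta\to Q$. The word $w$ defines a nontrivial element $\bar w$ of $\Lambda$. By Kurosh's theorem $\Lambda$ is free of finite rank, so it has a characteristic subgroup $\Lambda_0$ of $2$-power index with $\bar w\notin\Lambda_0$. By (a), the natural maps $H_i^{\rho_i}\to\Delta/\Lambda_0$ extend to $U$. The extension takes the value of $w$ to $\bar w\Lambda_0\neq1$, a contradiction. \qed

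\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $K$ be a countable Hilbertian field. Choose $g_1,g_2\in\gal(K)$ as in Theorem~\ref{thm:group}(b), and put $H=\langle g_1,g_2\rangle$. For $\bftau\in\gal(K)^e$ let $\bar U$ be the quotient of $\langle H,\bftau\rangle$ by the normal closure of $H$. By the choice of $H$, the group $\bar U$ is prosolvable. So there is an epimorphism $\beta\colon P\to\bar U$ from the free prosolvable group $P$ on $x_1,\ldots,x_e$ that sends $x_l$ to the image of $\tau_l$.

Apply Theorem~\ref{thm:perfect} with $n=1$ and conjugate by $\rho_1^{-1}$. Conjugation preserves the Haar measure, so for almost all $\bftau$ the map $H*\widehat F_e\to\langle H,\bftau\rangle$ has a perfect kernel $R$. Consider the homomorphism $H*\widehat F_e\to P$ that is trivial on $H$ and sends $x_l$ to $x_l$. It kills $R$, because $P$ is prosolvable. Hence it induces a homomorphism $\bar U\to P$, which is inverse to $\beta$. \qed

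\end{document}
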